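\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\SO}{SO}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\title{Whitehead squares and free actions of $A_4$ on products of two spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no mixed Steenrod closed parameter ideal in $H^*(BA_4;\F_2)$ whose parameter divisible by $v$ has the lower degree comes from a free action on a product of two spheres. On the other hand, we use the Kervaire class $\theta_4$ to realize the first such ideal on the homotopy type of the Stiefel manifold $V_2(\R^{12})$, which has the integral cohomology ring of $S^{10}\times S^{11}$. Consequently, we determine the pairs $n\le m$ with $n\le 28$ for which $A_4$ acts freely on a homotopy $S^n\times S^m$, apart from $(23,24)$.
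\end{abstract}
\maketitle

\section{Introduction}

Once a finite group is known to act freely on a product of two spheres, one would like to know the possible dimensions of the spheres. The basic case is the alternating group $A_4$, which lies in $\SO(3)$ and in every finite simple group of rank two. Oliver \cite{Ol} proved that $A_4$ has no free action on $S^n\times S^n$.

R\"uping, Stephan and Yal\c{c}\i n \cite{RSY} studied unequal dimensions. We say that a finite, free $G$-CW-complex $X$ \emph{realizes} an ideal $I$ if $H^*(BG;\F_2)\to H^*(X/G;\F_2)$ is onto with kernel $I$. They showed that a finite, free $A_4$-CW-complex with the mod-$2$ cohomology of $S^n\times S^m$ realizes a Steenrod closed parameter ideal with parameters of degrees $n+1$ and $m+1$. They classified these ideals into three families: fibered, twisted and mixed. The mixed ideals are
\[
I_{r,s,i}=\langle v^ix_r^{2^s},\,x_{r+1}^{2^{s-1}}\rangle,\qquad r,s\ge1,\quad 0\le i<2^{s-1},\quad (r,i)\ne(1,0),
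\]
in the notation recalled in Section~\ref{sec:rec}. The degree of the second parameter minus that of the first is $2^s-3i$.

They asked whether mixed ideals are realized by complexes $X\simeq S^n\times S^m$ \cite[Question~1.5]{RSY}, and they excluded the case $i=0$. Chain complexes give no obstruction, since every parameter ideal comes from a perfect complex over $\F_2[A_4]$; see \cite[Introduction]{RS}.

Our first result gives a negative answer for asymptotically two thirds of the mixed ideals.

\begin{theorem}[Theorem~\ref{thm:no}]\label{thm:A}
If $3i<2^s$, then $I_{r,s,i}$ is not realized by any finite, free $A_4$-CW-complex $X\simeq S^n\times S^m$.
\end{theorem}

The argument does not need the two dimensions to be far apart. For even $s$ and $i=(2^s-1)/3$, it excludes the infinite family
\[
S^{10}\times S^{11},\quad S^{26}\times S^{27},\quad S^{46}\times S^{47},\quad S^{58}\times S^{59},\quad\ldots
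\]
Brown and Peterson \cite{BP} detected the Whitehead square of $S^m$ using a decomposition of $\Sq^{m+1}$. We use an equivariant form of their idea, which reduces the problem to a calculation with rational functions.

Our second result shows that Theorem~\ref{thm:A} cannot be proved from the cohomology ring of $X$ alone. To our knowledge it is the first topological realization of a mixed ideal by an $A_4$-action.

\begin{theorem}[Theorem~\ref{thm:yes}]\label{thm:B}
The mixed ideal $I_{1,2,1}=\langle vu^4,u^6+v^4\rangle$ is realized by a finite, free $A_4$-CW-complex homotopy equivalent to $V_2(\R^{12})$. This complex has the integral cohomology ring of $S^{10}\times S^{11}$.
\end{theorem}

The construction starts from the theorem of Lin and Mahowald \cite{LM} that $\theta_4$ factors through the double transfer. Crowley and Hambleton \cite{CH} used that theorem to obtain free $\Z/2\times\Z/2$-actions on Kervaire manifolds of dimension $30$. We then work with bordism over the homotopy fiber of the $k$-invariants, as Hambleton and \"Unl\"u \cite{HU} do, and compare with a multiple complex of Benson and Carlson \cite{BC}.

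Let $\rho$ be the Hurwitz--Radon function: $\rho(l)=8p+2^q$ if $l$ is an odd multiple of $2^{4p+q}$ with $0\le q\le3$.

\begin{theorem}[Section~\ref{sec:dim}]\label{thm:C}
Let $1\le n\le m$ with $n\le28$ and $(n,m)\ne(23,24)$. The following are equivalent:
\begin{enumerate}
\item $A_4$ acts freely on a finite CW-complex $X\simeq S^n\times S^m$;
\item $\SO(3)$ acts freely and smoothly on $S^n\times S^m$;
\item $\{n+1,m+1\}=\{3k,2l\}$ with $1\le k\le\rho(l)$ and $k\ne l$.
\end{enumerate}
\end{theorem}

These results fall short of a classification in all dimensions. We do not decide the mixed ideals with $3i>2^s$, nor the fibered ideals $\langle v^k,u^l\rangle$ with $k>\rho(l)$. The smallest case left open is the following.

\begin{question}
Does $A_4$ act freely on a finite CW-complex $X\simeq S^{23}\times S^{24}$?
\end{question}

\subsection*{Convention}
Cohomology has coefficients in $\F_2$ unless stated otherwise. Actions of finite groups on CW-complexes are cellular.

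\section{Recollection of the mixed ideals}\label{sec:rec}

Let $P=\Z/2\times\Z/2\subset A_4$. We write $H^*(BP)=\F_2[a,b]$ and $c=a+b$, so that $H^*(BA_4)=\F_2[a,b]^{C_3}$. The standard representation $V$ of $A_4\subset\SO(3)$ has Stiefel--Whitney classes
\[
w_2(V)=u=a^2+ab+b^2,\qquad w_3(V)=v=abc.
\]
By \cite[Remark~3.12]{RSY}, the elements $x_r$ are
\[
x_r=(a^h+b^h)/c,\qquad h=2^{r+1}-1.
\]
Thus $x_1=u$ and $x_2=u^3+v^2$. The parameters of $I_{r,s,i}$ have degrees $3i+2^s(h-1)$ and $2^sh$.

The parameters of a parameter ideal in $H^*(BA_4)$ form a regular sequence in both $H^*(BA_4)$ and $H^*(BP)$ \cite[Lemmas~2.3 and~2.6]{RSY}.

Let $X$ be a finite, free $A_4$-CW-complex with the mod-$2$ cohomology of $S^n\times S^m$, where $n<m$. The generators of $H^n(X)$ and $H^m(X)$ transgress to parameters of the ideal $I$ realized by $X$ \cite[Lemma~7.3 and Proposition~7.4]{RSY}. By naturality of the Serre spectral sequence, the restricted $P$-action realizes the extension of $I$ to $\F_2[a,b]$.

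\section{An obstruction from instability}

In this section $G$ is any finite group and $R=H^*(BG)$. A \emph{Steenrod $R$-module} is a graded $R$-module with an action of the Steenrod algebra that satisfies the Cartan formula. It need not be unstable.

\begin{proposition}\label{pro:obs}
Let $2\le N<N'$, where $N'$ is not a power of $2$. Let $X$ be a finite, free $G$-CW-complex with
\[
\Sigma X\simeq S^N\vee S^{N'}\vee S^{N+N'-1}.
\]
Suppose that $X$ realizes an ideal $I$ generated by a regular sequence $\mu_1,\mu_2$ of degrees $N,N'$. Let $M$ be a Steenrod $R$-module that is free over $R$ on classes $\epsilon_1,\epsilon_2$ of degrees $N,N'$. Suppose that the $R$-linear map $\sigma\colon M\to I$, $\epsilon_k\mapsto\mu_k$, commutes with Steenrod operations. Then $\Sq^{N'}\epsilon_1=0$.
\end{proposition}

\begin{proof}
Put $d=N+N'$. Let $SX$ be the unreduced suspension, based at a pole. Its reduced Borel cohomology is $H^*(BG,X/G)=I$. Attach one free orbit of $d$-cells along the top wedge summand:
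\[
W=SX\cup(G\times D^d).
\]
Let $H=\widetilde H^*_G(W)$. This is the cohomology of a pair of spaces, so it is an unstable Steenrod $R$-module.

The restriction $H\to I$ is injective in degrees less than $d$ and onto in degrees less than $d-1$. As $N'<d-1$, the parameters lift to classes $e_1,e_2\in H$. Define an $R$-linear map $\iota\colon M\to H$ by $\epsilon_k\mapsto e_k$. The relations between $\mu_1$ and $\mu_2$ are generated by the Koszul relation, of degree $d$. So $\sigma$ is bijective below degree $d$. Hence $\iota$ is bijective below degree $d$, and it commutes with the Steenrod operations whose values lie in those degrees.

We claim that $\iota$ is also injective in degree $d$. For $t<d$, the group $\widetilde H^t(W)$ is $\F_2$ if $t=N$ or $t=N'$, and is zero otherwise. Consider the Serre spectral sequence converging to $H$. The class $e_1$ restricts to the generator of $H^N(W)$, so row $N$ contributes exactly $Re_1$. Since $e_2\notin Re_1$, the class $e_2$ restricts to the generator of $H^{N'}(W)$. Thus these two rows consist of permanent cycles. Every other nonzero row has $t\ge d$, so its differentials land in total degrees greater than $d$. This proves the claim.

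Next let $p\in R$ have positive degree and let $|p\epsilon_k|+t=d$. The Cartan formula expresses $\Sq^t(p\epsilon_k)$ through classes $\Sq^{t'}\epsilon_k$ of degree less than $d$. Hence $\iota$ commutes with $\Sq^t$ on $p\epsilon_k$.

For $0<j<N'$, the class $\Sq^j\epsilon_1$ is a sum of elements of this kind. The only other possibility would be a term $\epsilon_2$ in $\Sq^{N'-N}\epsilon_1$. Such a term would give a nonzero Steenrod square on $H^*(SX)$, which is impossible for a wedge of spheres.

Since $N'$ is not a power of $2$, an Adem relation writes
\[
\Sq^{N'}=\sum_{0<j<N'}\lambda_j\Sq^{N'-j}\Sq^j,\qquad\lambda_j\in\F_2.
\]
It follows that $\iota(\Sq^{N'}\epsilon_1)=\Sq^{N'}e_1$. This vanishes by instability, because $N'>N$. Now apply the claim.
\end{proof}

\section{Nonrealizable mixed ideals}

Let $R=\F_2[a,b]$ and $L=R[c^{-1}]$. The Steenrod action extends to $L$, subject to the Cartan formula and the Adem relations \cite{Wi}, with
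\[
\Sq(c^{-1})=c^{-1}(1+c+c^2+\cdots).
\]
We work in the ring $L\times L$ with componentwise operations. The map $\sigma(f,g)=f+g$ is $R$-linear and commutes with Steenrod operations. For $h\ge1$, set
\[
E_h=\Bigl(\frac{a^h}{c},\frac{b^h}{c}\Bigr),\qquad
E_h'=\Bigl(\frac{ba^h}{c},\frac{ab^h}{c}\Bigr).
\]
These two elements are linearly independent over $R$. From $u+b^2=ac$ and $u+a^2=bc$ we get
\begin{equation}\label{eq:rec}
E_{2h+1}=uE_h^2+(E_h')^2,\qquad E'_{2h+1}=vE_h^2.
\end{equation}

\begin{lemma}\label{lem:closed}
The module $RE_h+RE_h'$ is closed under Steenrod operations.
\end{lemma}

\begin{proof}
The module consists of all pairs $(pa^h/c,\,qb^h/c)$ with $p,q\in R$ and $p\equiv q\pmod c$. The total square replaces $(p,q)$ by
\[
(1+c)^{-1}\bigl(\Sq(p)(1+a)^h,\ \Sq(q)(1+b)^h\bigr).
\]
The ideal $\langle c\rangle$ is Steenrod closed and $a\equiv b\pmod c$. So the two entries are congruent in every degree.
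\end{proof}

Fix $h=2^{r+1}-1$, $Q=2^s$ and $0\le i<Q/2$. Put
\[
\epsilon_1=v^iE_h^Q,\qquad\epsilon_2=E_{2h+1}^{Q/2},\qquad M=R\epsilon_1+R\epsilon_2.
\]
Then $\sigma(\epsilon_1)$ and $\sigma(\epsilon_2)$ are the two parameters of $I_{r,s,i}$.

\begin{lemma}\label{lem:module}
The module $M$ is free on $\epsilon_1,\epsilon_2$ and closed under Steenrod operations. Moreover, $\Sq^{Qh}\epsilon_1\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec} we have $\epsilon_2=u^{Q/2}E_h^Q+(E_h')^Q$. So $E_h^Q$ and $\epsilon_2$ form a basis of $RE_h^Q+R(E_h')^Q$, and $M$ is free.

The total square commutes with squaring. By Lemma~\ref{lem:closed}, every $\Sq^j(E_h^Q)$ therefore lies in $RE_h^Q+R\epsilon_2$. Every $\Sq^j(v^i)$ is divisible by $v^i$, so $\Sq^j\epsilon_1\in M$. Similarly, $\Sq^j\epsilon_2$ is an $R$-linear combination of $\epsilon_2$ and
\[
(E'_{2h+1})^{Q/2}=v^{Q/2}E_h^Q=v^{Q/2-i}\epsilon_1.
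\]
Hence $M$ is closed under Steenrod operations.

The first component of $\epsilon_1$ is $f=a^{i+Qh}b^ic^{i-Q}$, and
\[
\Sq(f)=f\cdot(1+a)^{i+Qh}(1+b)^i(1+c)^{i-Q}.
\]
At $a=0$, the power series multiplying $f$ becomes
\[
(1+b)^{2i-Q}=(1+b)^{2i}(1+b^Q+b^{2Q}+\cdots).
\]
Since $2i<Q$, the coefficient of $b^{Qh}$ is $1$. Thus the series has a nonzero component in degree $Qh$, and $\Sq^{Qh}f\ne0$.
\end{proof}

\begin{theorem}\label{thm:no}
Suppose that $3i<2^s$, and let $X$ be a finite, free $A_4$-CW-complex with the mod-$2$ cohomology of a product of two spheres that realizes $I_{r,s,i}$. Then $\Sigma X$ is not a wedge of spheres. In particular, $X$ is not homotopy equivalent to a product of two spheres.
\end{theorem}

\begin{proof}
The parameters have degrees $N=3i+Q(h-1)$ and $N'=Qh$. We have $N<N'$, and $N'$ is not a power of $2$ because $h\ge3$ is odd. Restrict the action to $P$. If $\Sigma X$ were a wedge of spheres, Proposition~\ref{pro:obs} would give $\Sq^{Qh}\epsilon_1=0$, contrary to Lemma~\ref{lem:module}.
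\end{proof}

\section{Realization of the first mixed ideal}

In this section $G=A_4$. We first reduce realization to a bordism problem.

\begin{proposition}\label{pro:real}
Let $n\ge4$ be even. Let $I=\langle\mu_1,\mu_2\rangle\subset H^*(BG)$ be a parameter ideal with $|\mu_1|=n+1$, $|\mu_2|=n+2$ and $\Sq^1\mu_1=\Sq^1\mu_2=0$. Let $\xi$ be an oriented vector bundle over $BG$.

Suppose that there are a closed smooth $(2n+1)$-manifold $M_0$ and a map $f\colon M_0\to BG$ such that $f^*\xi$ is the stable normal bundle of $M_0$. Suppose also that the functional
\[
\varphi\colon H^{2n+1}(BG)\to\F_2,\qquad y\mapsto\langle f^*y,[M_0]\rangle,
\]
is nonzero and vanishes on $I$.

Then $I$ is realized by a simply connected, finite, free $G$-CW-complex $X$ with the integral cohomology ring of $S^n\times S^{n+1}$. The top homology class of $X$ is stably spherical.
\end{proposition}

We prepare the proof with three lemmas. In positive degrees, the $2$-primary integral homology and cohomology of $G$ are summands of those of $P$, and so are killed by $2$. Hence they inject into mod-$2$ homology and cohomology, and $\mu_1,\mu_2$ have integral lifts $m_1,m_2$. We choose $m_2$ so that it restricts to a generator of $H^{n+2}(C_3;\Z)=\Z/3$.

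Let $B$ be the homotopy fiber of
\[
(m_1,m_2)\colon BG\to K(\Z,n+1)\times K(\Z,n+2).
\]
Its universal cover is $\widetilde B=K(\Z,n)\times K(\Z,n+1)$, with $G$-invariant fundamental classes $\iota_1,\iota_2$. For a space over $BG$, let $\Omega_*$ denote bordism of manifolds whose stable normal bundle is identified with the pullback of $\xi$. Define a homomorphism
\[
\deg\colon\Omega_{2n+1}(B)\to\Z,\qquad[M]\mapsto\langle\iota_1\iota_2,[\widetilde M]\rangle,
\]
where $\widetilde M$ is the induced $G$-cover.

In the derived category of $\Z G$, let $D_k$ be the fiber of $m_k\colon\Z\to\Z[n+k]$, and let $D=D_1\otimes D_2$. The homology of $D$ is $\Z$ in degrees $0$, $n$, $n+1$ and $2n+1$.

For a manifold $M$ over $B$, the given null-homotopies of $m_1,m_2$ lift the augmentation to maps $C_*(\widetilde M)\to D_k$. Composing their tensor product with the diagonal gives
\[
\theta\colon C_*(\widetilde M)\to D.
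\]
Up to sign, $\theta$ acts on homology in degrees $n$, $n+1$ and $2n+1$ by evaluating $\iota_1$, $\iota_2$ and $\iota_1\iota_2$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item The complex $D$ is perfect. The augmentation induces an isomorphism $H^*(BG)/I\cong H^*_G(D):=\operatorname{Ext}^*_{\Z G}(D,\F_2)$.
\item A perfect $\Z G$-complex with homology in degrees $p,\ldots,q$, where $p<q$, and with $H_q$ torsion-free is equivalent to a complex of finitely generated free modules in these degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The isomorphism follows from the defining triangles, since $\mu_1,\mu_2$ is a regular sequence. For the same reason $H_P^*(D)$ is finite. The mod-$3$ cohomology of $D$ over $C_3$ is also finite, because $m_2$ is a periodicity class for $C_3$. So a high syzygy of $D$ is a lattice whose reductions modulo $2$ and $3$ are free over the corresponding Sylow subgroups. Such a lattice is projective \cite[VI.8]{Br}.

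(2) Take a resolution $F$ by finitely generated free modules starting in degree $p$, and replace $F_q$ by $F_q/dF_{q+1}$. This module has finite projective dimension. It is $\Z$-free, being an extension of a submodule of $F_{q-1}$ by $H_q$. Hence it is projective \cite[VI.8]{Br}. It is stably free because $\widetilde K_0(\Z A_4)=0$ \cite{EH}. Add a contractible free complex in degrees $q-1$ and $q$.
\end{proof}

\begin{lemma}\label{lem:lift}
An odd multiple of $[M_0]\in\Omega_{2n+1}(BG)$ lifts to $\Omega_{2n+1}(B)$.
\end{lemma}

\begin{proof}
The group $\Omega_{2n+1}(BG)$ is finite. After taking an odd multiple, we may assume that $[M_0]$ is $2$-primary. The integral classes $m_k\cap f_*[M_0]$ are then $2$-primary. Their mod-$2$ reductions vanish because $\varphi(I)=0$, so they are zero.

The groups $\Omega_*(BG,B)$ are the $\xi$-twisted homology of $BG$ with coefficients in the fiberwise suspension spectrum of the unreduced suspension of $B\to BG$. The classes $m_1,m_2$ give a fiberwise map, which on each fiber is the evaluation
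\[
\Sigma^\infty\Sigma\widetilde B\to\Sigma E,\qquad E=\Sigma^nH\Z\vee\Sigma^{n+1}H\Z.
\]
In the metastable range, the fiber of this map is $\Sigma(E\wedge E)_{h\Sigma_2}$ \cite{Mg}. It is $2n$-connected, and its $\pi_{2n+1}$ is $\Z$ because $n$ is even. The group $G$ acts trivially on this $\Z$, having no subgroup of index $2$. We obtain an exact sequence
\[
H_{n+1}(G;\Z)\oplus H_n(G;\Z)\to\Z\to\Omega_{2n+1}(BG,B)\to H_n(G;\Z)\oplus H_{n-1}(G;\Z).
\]
The first term is finite, so the last map has torsion-free kernel. The image of $[M_0]$ in $\Omega_{2n+1}(BG,B)$ is a torsion element, and the last map sends it to the two cap products above. Hence this image is zero.
\end{proof}

\begin{lemma}\label{lem:deg}
The homomorphism $\deg$ is onto.
\end{lemma}

\begin{proof}
We show that its image contains $12$, an odd number, and a number prime to $3$. The obvious map $S^n\times S^{n+1}\to\widetilde B\to B$ has degree $\pm12$.

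Let $M$ represent a lift from Lemma~\ref{lem:lift}, and choose $y\in H^{2n+1}(BG)$ with $\varphi(y)=1$. By Lemma~\ref{lem:alg}, the complex $D$ has a free model ending in degree $2n+1$. So the transfer $H^{2n+1}(D)\to H^{2n+1}_G(D)$ is onto. Write the image of $y$ in $H_G^{2n+1}(D)$ as the transfer of a class $z$. Then
\[
1=\langle y,[M]\rangle=\langle\theta^*z,[\widetilde M]\rangle,
\]
so $\deg[M]$ is odd.

Finally, consider the lens space $\Lambda=S^{n+1}/C_3\to BC_3\to BG$. For dimension reasons, the stable bundle $-T\Lambda-\xi$ is represented by an oriented bundle $\eta$ of rank $n+1$ over $\Lambda$. The stable normal bundle of the sphere bundle $S(\eta)$ is the pullback of $\xi$. We lift $S(\eta)$ to $B$ as follows.
\begin{itemize}
\item The class $m_2$ vanishes on $\Lambda$. A null-homotopy gives a class on $S^{n+1}$ that transgresses to a generator of $H^{n+2}(C_3;\Z)$. This class is $k$ times a generator, with $3\nmid k$.
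\item The class $m_1$ vanishes on $BC_3$. Take a null-homotopy there, and change it on $S(\eta)$ by the Euler class of the vertical tangent bundle. This class evaluates to $2$ on the fiber $S^n$.
\end{itemize}
The $G$-cover of $S(\eta)$ consists of four copies of its $C_3$-cover. So the lift has degree $\pm8k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:real}]
Choose $M$ over $B$ of degree $1$. By surgery below the middle dimension \cite{Kr}, we may assume that $M\to B$ is $n$-connected. Then $\widetilde M$ is $(n-1)$-connected, and its homology lies in degrees $0$, $n$, $n+1$ and $2n+1$.

The map $\theta$ is an isomorphism on $H_0$ and $H_{2n+1}$. It is onto on $H_n$ and $H_{n+1}$, as one sees on the Poincar\'e duals of $\iota_2$ and $\iota_1$. So the fiber $K$ of $\theta$ is a perfect complex with homology in degrees $n$ and $n+1$. The group $H_{n+1}(K)$ is torsion-free, because it embeds in $H_{n+1}(\widetilde M;\Z)\cong H^n(\widetilde M;\Z)$. By Lemma~\ref{lem:alg}, we may take $K$ to be a complex $F_{n+1}\to F_n$ of finitely generated free modules.

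A basis of $F_n$ maps to classes in $H_n(\widetilde M;\Z)=\pi_n(\widetilde M)$. Attach free orbits of $(n+1)$-cells along them. The result $X_1$ is $(n-1)$-connected, and its chain complex is the cone of $F_n\to C_*(\widetilde M)$. A basis of $F_{n+1}$ determines $(n+1)$-cycles in this cone. Since $\pi_{n+1}(X_1)\to H_{n+1}(X_1;\Z)$ is onto, we can attach free orbits of $(n+2)$-cells along them.

We obtain a simply connected, finite, free $G$-CW-complex $X\supset\widetilde M$ with
\[
C_*(X)\simeq\operatorname{cone}\bigl(K\to C_*(\widetilde M)\bigr)\simeq D.
\]
By Lemma~\ref{lem:alg}, it realizes $I$. The generators of $H^n(X;\Z)$ and $H^{n+1}(X;\Z)$ restrict to $\iota_1$ and $\iota_2$ on $\widetilde M$, so their product generates $H^{2n+1}(X;\Z)$.

The bundle $\xi$ becomes trivial on $\widetilde M$, so $\widetilde M$ is stably parallelizable. Its fundamental class is therefore stably spherical, and this class generates $H_{2n+1}(X;\Z)$.
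\end{proof}

We now produce $M_0$. Let $\lambda\colon\R P^\infty\to S^0$ be the Kahn--Priddy map. We use the following theorem of Lin and Mahowald \cite{LM}: \emph{a class $\theta_4\in\pi_{30}^s$ detected by $h_4^2$ lies in the image of}
\[
(\lambda\wedge\lambda)_*\colon\pi^s_{30}(\R P^\infty\wedge\R P^\infty)\to\pi_{30}^s.
\]
The corresponding statement for $\theta_j$ is false when $j\ge5$, by Minami \cite{Mi}.

\begin{lemma}\label{lem:theta}
The hypotheses of Proposition~\ref{pro:real} hold for $n=10$, $\xi=3V$ and $I=\langle vu^4,u^6+v^4\rangle$.
\end{lemma}

\begin{proof}
The map $\lambda\wedge\lambda$ has Adams filtration at least $2$. So a preimage of $\theta_4$ has nonzero mod-$2$ Hurewicz image. Represent it by a framed $30$-manifold $Y$ with a map $g\colon Y\to BP$.

The functional $\psi(p)=\langle g^*p,[Y]\rangle$ is nonzero and vanishes on the images of the positive Steenrod squares. The Steenrod indecomposables of $\F_2[a,b]$ in degree $30$ are one-dimensional, and they are detected by the coefficient of $a^{15}b^{15}$ \cite[Chapter~1]{WW}. Hence $\psi$ is this coefficient. In other words, $\psi$ is the top functional of the Poincar\'e duality algebra $\F_2[a,b]/\langle a^{16},b^{16}\rangle$. It is $C_3$-invariant, since the ideal $\langle a^{16},b^{16}\rangle$ is.

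Let $M_0\subset Y$ be the zero set of a generic section of $g^*(3V)$, mapped to $BG$ through $BP$. It has dimension $21$ and stable normal bundle $3V$, and $\varphi(y)=\psi(v^3y)$.

Since $v^3\notin\langle a^{16},b^{16}\rangle$, there is a polynomial $y$ with $\psi(v^3y)=1$. Averaging over $C_3$, we may take $y\in H^{21}(BG)$. So $\varphi\neq0$. Next,
\[
v^3\cdot vu^4=a^{16}b^4+a^4b^{16},\qquad
v^3(u^6+v^4)=a^3b^3c\,(a^{14}+b^{14}).
\]
Both lie in $\langle a^{16},b^{16}\rangle$, so $\varphi$ vanishes on $I$. Finally, $\Sq^1$ kills $v$ and all squares, and hence both parameters.
\end{proof}

\begin{theorem}\label{thm:yes}
The ideal $I_{1,2,1}$ is realized by a finite, free $A_4$-CW-complex $X\simeq V_2(\R^{12})$.
\end{theorem}

\begin{proof}
Let $X$ be the complex given by Proposition~\ref{pro:real} and Lemma~\ref{lem:theta}. Then $X\simeq(S^{10}\vee S^{11})\cup_\gamma e^{21}$, where
\[
\gamma=[j,j']+j\circ\alpha+j'\circ\beta,\qquad\alpha\in\pi_{20}(S^{10}),\quad\beta\in\pi_{20}(S^{11}),
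\]
and $j,j'$ are the inclusions of the two spheres. The top class is stably spherical, so $\alpha$ and $\beta$ are stably trivial. As $\pi_{20}(S^{11})$ is in the stable range, $\beta=0$.

The kernel of stabilization on $\pi_{21}(S^{11})$ is generated by the Whitehead square $[\iota_{11},\iota_{11}]$, which has order $2$. If $\Sigma\alpha$ were zero, then $\Sigma X$ would be a wedge of spheres. This contradicts Theorem~\ref{thm:no}, which applies since $3\cdot1<2^2$. So $\Sigma\alpha=[\iota_{11},\iota_{11}]$.

By the EHP sequence, this determines $\alpha$ up to adding $[\iota_{10},\eta_{10}]$. That ambiguity is absorbed by replacing $j'$ with $j'+j\circ\eta_{10}$. Hence these conditions determine a single homotopy type.

The manifold $V_2(\R^{12})$ is the unit tangent bundle of $S^{11}$, and it has a section. By \cite{JW}, it has a cell structure of the above form with $\beta=0$. Up to sign, its $\Sigma\alpha$ is the image under $J$ of the clutching class of $TS^{11}$, which is $[\iota_{11},\iota_{11}]$. Therefore $X\simeq V_2(\R^{12})$.
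\end{proof}

\section{The dimensions of a free $A_4$-action}\label{sec:dim}

For existence we use a variant of the fixity construction of Adem, Davis and \"Unl\"u \cite{ADU}.

\begin{proposition}\label{pro:HR}
If $1\le k\le\rho(l)$ and $k\ne l$, then $\SO(3)$ acts freely and smoothly on $S^{3k-1}\times S^{2l-1}$.
\end{proposition}

\begin{proof}
By the Hurwitz--Radon theorem, there is a bilinear map $\R^k\times\R^l\to\R^l$, $(x,y)\mapsto xy$, without zero divisors. Define an $\SO(3)$-invariant bilinear map
\[
\Phi\colon(\R^k\otimes V)\times(\R^l\otimes V)\to\R^l,\qquad
\Phi(x\otimes e,\,y\otimes e')=\langle e,e'\rangle\,xy.
\]
For $z\ne0$ the map $\Phi(z,-)$ is onto. The kernels form a stably trivial equivariant vector bundle $\zeta$ of rank $2l$ over $S(\R^k\otimes V)=S^{3k-1}$.

A nontrivial rotation fixes only one line $\R e\subset V$. A fixed point in $S(\zeta)$ would be a pair $(x\otimes e,y\otimes e)$ with $x,y\ne0$ and $xy=0$. So the action on $S(\zeta)$ is free.

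If $3k\le2l$, then $\zeta$ is trivial, being stably trivial of rank greater than the dimension of the base. If $k<\rho(l)$, then $\zeta$ extends over $S^{3k+2}$ and is again trivial. In the remaining case we have $k=\rho(l)$ and $3k>2l$. This forces $k=l\in\{1,2,4,8\}$, which was excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{pro:HR} shows that (3) implies (2), and (2) implies (1) by restriction and equivariant triangulation. Assume (1). By \cite[Theorems~7.1 and~7.8]{RSY}, we have $n<m$ and $X$ realizes a fibered or a mixed ideal.

Suppose that it is the mixed ideal $I_{r,s,i}$. Theorem~\ref{thm:no} gives $2^s/3<i<2^{s-1}$, and so $s\ge3$. The lower degree is then $n+1=2^s(2^{r+1}-1)$. Since $n+1\le29$, we must have $(r,s,i)=(1,3,3)$. This is the excluded pair $(n,m)=(23,24)$.

So $X$ realizes a fibered ideal $\langle v^k,u^l\rangle$, with $k\le2^t$ and $2^t$ the largest power of $2$ dividing $l$. The case $k=l$ is excluded by \cite[Corollary~7.12]{RSY}. If $t\le3$, then $k\le2^t=\rho(l)$. If $t\ge4$, then $2l\ge32$, so $n+1=3k\le29$ and $k\le9\le\rho(l)$. Thus (3) holds.
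\end{proof}

\end{document}
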